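# On the Degrees of Freedom of the Multi-Relay MIMO Y Channel with Many Users: An Inverse-Square Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $L$ users, each with $M$ antennas, that exchange private messages through $K$ separated half-duplex relays, each with $N$ antennas. The total degrees of freedom (DoF) cannot exceed $R=KN$. We prove that, for almost every constant channel and all $2M\le R\le LM$, the optimal total DoF falls short of $R$ by at least $\frac{2}{11}R^3/(LM)^2$ and at most $\frac92R^3/(LM)^2$. This holds however the $R$ antennas are divided among the relays. The genie-aided upper bound of Liu and Tao therefore has the correct order, and separating the relays changes the shortfall by at most a constant factor. For a single relay and an integer ratio $2\le R/M\le L-1$, we determine the shortfall within a factor of two. The proofs rest on the fact that a generic constant channel can emulate, with no DoF loss, a channel whose gains are generic scalars plus commuting nilpotent matrices of the designer's choice. On such channels we construct explicit signal alignments.

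## I. Introduction

Physical-layer network coding [2] lets a relay serve two opposite data streams in one signal dimension. The MIMO Y channel [3], in which every user has a private message for every other user, is the basic model for asking how much of this gain survives with more than two users. For one relay, its DoF is known for three users [3], [4] and, in the spatially normalized sense, for four users [5]. General numbers of users were studied in [6]–[8]. Liu and Tao [7] gave a genie-aided upper bound for $L$ users and an $R$-antenna relay, and matched it for $R/M\le 2+\frac4{L(L-1)}$ and for $R/M\ge L-2$.

Two difficulties remain. First, when $R>2M$, the signal spaces of two users do not intersect at the relay. For $M\ll R\ll LM$, the schemes of [6], [7] achieve little more than the decode-and-forward value $R/2$, whereas the upper bound is close to $R$. Second, these schemes process all relay antennas jointly. Ding, Yuan and Liew [1] studied separated relays for three users. They asked how much is lost by the separation, and how to handle more users.

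This paper treats both difficulties for an arbitrary number of users. Its contributions are the following.

- We show that any linear scheme over a *virtual channel*, built from commuting nilpotent matrices, can be run on almost every physical channel with the same DoF and with no relay cooperation.
- We construct a virtual channel in which the number of useful dimensions is quadratic in $L$ and the number of wasted dimensions does not depend on $L$. Every relay antenna works alone. This determines the gap to the bound $R$ within an absolute constant factor.
- For a single relay, a second construction determines the gap within a factor of two at integer antenna ratios.

Several earlier ideas are used. The emulation builds on asymptotic alignment [9], real interference alignment [10] and its complex version [11], and especially on aligned network diagonalization [12], where relays treat channel gains as formal variables and substitute new values for them. Alignment after discarding part of the relay's signal space is due to [7], and combining alignment with neutralization goes back to [13]. The tensor product in our second construction resembles the supersymbol of blind interference alignment [14]. To our knowledge, the two nilpotent constructions and the resulting bounds are new.

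*Notation:* Vectors and matrices are bold, $\mathbf e_s$ is a standard basis vector, $u_a$ is entry $a$ of $\mathbf u$, and $\delta_{s,s'}$ is the Kronecker delta. The superscript $T$ denotes transposition without conjugation.

## II. System Model

### A. Channel Model

There are $L\ge3$ users and no direct links between them. We index the $LM$ user antennas by $s$ or $t$, and write $o(s)$ for the user that owns antenna $s$. The $R=KN$ relay antennas are indexed by $a$. A round consists of one uplink use and one downlink use:

$$
y_a=\sum_s H_{a,s}x_s+z_a,\qquad y_s=\sum_a G_{s,a}x_a+z_s. \tag{1}
$$

The noise samples are independent $\mathcal{CN}(0,1)$ variables, and each node has average power at most $P$. The complex gains are drawn once from a distribution with a density. They then stay fixed and are known to all nodes. A relay's output depends only on what that relay has received. A user's input may depend on its messages and its past observations. All results below hold with probability one over the gains.

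### B. Degrees of Freedom

User $i$ sends an independent message $W_{i,j}$ to each user $j\ne i$, at $r_{i,j}(P)$ bits per round. Following the half-duplex normalization of [1], we set

$$
d_{i,j}=\lim_{P\to\infty}\frac{r_{i,j}(P)}{\log P},\qquad d_{\rm sum}=\frac12\sum_{i\ne j}d_{i,j}.
$$

Let $d^{\rm opt}_{\rm sum}$ be the supremum of $d_{\rm sum}$ over all reliable codes, linear or not. Full-duplex results are halved when we quote them. The cut-set bound is $d^{\rm opt}_{\rm sum}\le\min\{R,LM/2\}$ [8], and we study the gap

$$
\Delta=R-d^{\rm opt}_{\rm sum}.
$$

For $2M\le R\le LM$, the bound of Liu and Tao [7] gives

$$
d^{\rm opt}_{\rm sum}\le\frac{R}{1+\theta},\qquad \theta=\frac{b(b-1)}{L(L-1)},\quad b=\lfloor R/M\rfloor . \tag{2}
$$

It holds even if the relays cooperate fully. Appendix II gives a proof for the present model.

### C. Linear Processing over Virtual Channels

Let $\mathbb F$ be a field of rational functions over $\mathbb Q$ in finitely many indeterminates. A *virtual channel of length $T$* is an array of matrices

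$$
\hat{\mathbf H}_{a,s}=h_{a,s}\mathbf I_T+\mathbf E_{a,s}\in\mathbb F^{T\times T} \tag{3}
$$

such that the scalars $h_{a,s}$ are algebraically independent over $\mathbb Q$, and the matrices $\mathbf E_{a,s}$ are nilpotent and commute pairwise. Virtual downlinks $\{\hat{\mathbf G}_{s,a}\}$ are defined in the same way. Transposing every block preserves these properties. The virtual uplink and downlink may depend on each other.

Let $\hat{\mathbf H}_i\in\mathbb F^{RT\times MT}$ and $\hat{\mathbf G}_i\in\mathbb F^{MT\times RT}$ collect the blocks of user $i$. A *virtual scheme* with $n_{i,j}=n_{j,i}$ streams consists of such an uplink and downlink, user precoders $\mathbf U_{i,j}$, user post-processors $\mathbf V_{i,j}$, and a relay precoder $\mathbf F=\operatorname{diag}(\mathbf F_1,\dots,\mathbf F_K)$ with $\mathbf F_k\in\mathbb F^{NT\times NT}$. All matrices are over $\mathbb F$. For every $i\ne j$ and all data vectors $\mathbf w_{k,l}\in\mathbb F^{n_{k,l}}$, we require

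$$
\mathbf V_{i,j}\hat{\mathbf G}_i\mathbf F\sum_{k}\sum_{l\ne k}\hat{\mathbf H}_k\mathbf U_{k,l}\mathbf w_{k,l}=\mathbf w_{i,j}+\mathbf w_{j,i}. \tag{4}
$$

User $i$ can then subtract its own vector and obtain $\mathbf w_{j,i}$.

**Lemma 1.** *If a virtual scheme of length $T$ exists, then the physical channel (1) satisfies*

$$
d^{\rm opt}_{\rm sum}\ge\frac1T\sum_{i<j}n_{i,j}.
$$

*Proof.* See Appendix I. ∎

## III. DoF of the Multi-Relay MIMO Y Channel with Many Users

### A. Conventional Approach

Earlier schemes apply linear processing to the physical channel of a single relay. For $R\ge2M$, the DoF achieved in [6] is at most $R^2/(2(R-M))$, however large $L$ is. The corner point of [7] near the integer ratio $R/M=b$ has DoF

$$
\frac{2L(L-1)M}{L(L-1)-b(b-1)+2},
$$

which tends to $2M$ as $L$ grows with $b$ fixed. In contrast, (2) tends to $R$ at the rate $L^{-2}$. We show that (2) describes the true behavior.

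### B. Main Result

**Theorem 1.** *For every $(L,K,M,N)$ with $2M\le R\le LM$,*

$$
\frac{2}{11}\,\frac{R^3}{(LM)^2}\;\le\;R-d^{\rm opt}_{\rm sum}\;\le\;\frac92\,\frac{R^3}{(LM)^2}. \tag{5}
$$

The left inequality follows from (2). The right inequality is the new part, and comes from the first of the next two theorems. All three are proved in Section IV.

**Theorem 2 (separated relays).** *Divide the users into two groups that have $p$ and $q$ antennas in total, with $p,q\ge R$. Then, even if every relay has a single antenna,*

$$
d^{\rm opt}_{\rm sum}\ge\frac{R\,pq}{pq+R^2}. \tag{6}
$$

**Theorem 3 (single relay).** *For $K=1$ and $M<R\le(L-1)M$,*

$$
d^{\rm opt}_{\rm sum}\ge\frac{RJ}{J+(R-M)^2},\qquad J=\left\lfloor\frac{LM\big((L-3)M+R\big)}{2}\right\rfloor . \tag{7}
$$

**Corollary 1.** *Along any sequence of networks with $2M\le R\le LM$, the gap $\Delta$ tends to zero if and only if $LM/R^{3/2}\to\infty$.*

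*Proof.* This is immediate from (5). ∎

**Corollary 2.** *Let $K=1$ and $R=bM$ for an integer $2\le b\le L-1$, and put $\Delta_0=R\theta/(1+\theta)$. Then*

$$
\Delta_0\le\Delta\le2\left(1-\tfrac1b\right)\Delta_0 .
$$

*Proof.* The lower bound is (2). Put $\kappa=2(1-1/b)\ge1$. Since $R\ge2M$, we have $J\ge\binom L2M^2$, so $(R-M)^2/J\le\kappa\theta$. Theorem 3 then gives $\Delta\le R\kappa\theta/(1+\kappa\theta)\le\kappa\Delta_0$. ∎

*Remark 1.* The bounds in (5) depend on $K$ and $N$ only through their product. Relay separation therefore multiplies the gap by at most an absolute constant. For even $L$ and $1\ll R/M\ll L$, comparing (6) with (2) bounds this factor by $4+o(1)$.

*Remark 2.* Theorem 1 is most informative when $R\ll LM$. For $R>LM/2$, the user antennas determine the cut-set bound, and Theorem 3 is the more useful statement. For example, it attains $LM/2$ at $R=(L-1)M$.

The table compares the bounds for $M=1$ and $R=10$.

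| $L$ | Ceiling of the scheme in [6], one relay | Theorem 2, ten relays | Theorem 3, one relay | Upper bound (2) |
|---|---|---|---|---|
| 40 | 5.556 | 8.000 | 9.207 | 9.455 |
| 100 | 5.556 | 9.615 | 9.851 | 9.910 |
| 400 | 5.556 | 9.975 | 9.990 | 9.994 |

## IV. Proof of Theorems 1–3

Both constructions divide the virtual time slots into three layers, and each $\mathbf E_{a,s}$ moves a signal down one layer. The relays discard the top layer. The bottom layer has room for every pair of communicating antennas, which is the source of the factor $L^2$. Throughout, $\mathcal V=\mathbb F^R$.

### A. Signal Alignment I

Let $\mathcal A$ and $\mathcal B$ be the antenna sets of the two groups, with $|\mathcal A|=p$ and $|\mathcal B|=q$. Take a $p\times p$ matrix and a $q\times q$ matrix of independent indeterminates, and let $\mathbb F$ be generated by their entries. Index their columns by $\mathcal A$ and $\mathcal B$, respectively.

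Write the column of antenna $s$ as $(\mathbf h_s;\mathbf c_s)$, where $\mathbf h_s=(h_{1,s},\dots,h_{R,s})^T$. Write the corresponding row of the inverse matrix as $(\mathbf h_s'^T,\mathbf c_s'^T)$. For antennas $s,s'$ in the same group,

$$
\mathbf h_{s'}'^T\mathbf h_s+\mathbf c_{s'}'^T\mathbf c_s=\delta_{s,s'} . \tag{8}
$$

The $p^2+q^2$ entries of the two inverses also generate $\mathbb F$, so they too are algebraically independent.

The space of virtual slots is the direct sum of

$$
\mathcal Q_0=\mathcal V\otimes\mathcal V,\quad
\mathcal Q_1=\mathbb F^p\otimes\mathcal V,\quad
\mathcal Q_2=\mathcal V\otimes\mathbb F^{q-R},\quad
\mathcal Q_3=\mathbb F^{p-R}\otimes\mathbb F^{q-R}.
$$

Its dimension is $T=R^2+pq$. We write $[\cdot]_k$ for an element of $\mathcal Q_k$. For $s\in\mathcal A$ and $t\in\mathcal B$, define

$$
\begin{aligned}
\mathbf E_{a,s}[\mathbf u\otimes\mathbf v]_0&=u_a[\mathbf e_s\otimes\mathbf v]_1,&
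\mathbf E_{a,s}[\mathbf u\otimes\mathbf f]_2&=u_a[\mathbf c_s\otimes\mathbf f]_3,\\
\mathbf E_{a,t}[\mathbf u\otimes\mathbf v]_0&=v_a[\mathbf u\otimes\mathbf c_t]_2,&
\mathbf E_{a,t}[\mathbf e_s\otimes\mathbf v]_1&=v_a[\mathbf c_s\otimes\mathbf c_t]_3 .
\end{aligned} \tag{9}
$$

Each map is zero on the two summands not listed for it.

The product of two maps from the same group is zero. The products $\mathbf E_{a,s}\mathbf E_{a',t}$ and $\mathbf E_{a',t}\mathbf E_{a,s}$ vanish on $\mathcal Q_1\oplus\mathcal Q_2\oplus\mathcal Q_3$, and both send $[\mathbf u\otimes\mathbf v]_0$ to $u_av_{a'}[\mathbf c_s\otimes\mathbf c_t]_3$. Hence (3) defines a virtual channel.

Each antenna pair $(s,t)\in\mathcal A\times\mathcal B$ exchanges two vectors $\mathbf w_{s,t},\mathbf w_{t,s}\in\mathcal V$. Antennas $s$ and $t$ use the respective precoders

$$
\mathbf U_{s,t}\mathbf w=[\mathbf h_t\otimes\mathbf w]_0+[\mathbf w\otimes\mathbf c_t]_2,\qquad
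\mathbf U_{t,s}\mathbf w=[\mathbf w\otimes\mathbf h_s]_0+[\mathbf e_s\otimes\mathbf w]_1 . \tag{10}
$$

Let $\boldsymbol\Pi$ be the diagonal projection that sets the $\mathcal Q_0$ component to zero. Substituting (9) and (10) into (3) gives the alignment

$$
\boldsymbol\Pi\hat{\mathbf H}_{a,s}\mathbf U_{s,t}=\boldsymbol\Pi\hat{\mathbf H}_{a,t}\mathbf U_{t,s}=\boldsymbol\Phi_{a,s,t}, \tag{11}
$$

where

$$
\boldsymbol\Phi_{a,s,t}\mathbf w=h_{a,t}[\mathbf e_s\otimes\mathbf w]_1+h_{a,s}[\mathbf w\otimes\mathbf c_t]_2+w_a[\mathbf c_s\otimes\mathbf c_t]_3 . \tag{12}
$$

Every relay antenna applies $\boldsymbol\Pi$ to its own received vector. Antenna $a$ therefore forwards

$$
\mathbf x_a=\sum_{s\in\mathcal A}\sum_{t\in\mathcal B}\boldsymbol\Phi_{a,s,t}(\mathbf w_{s,t}+\mathbf w_{t,s}). \tag{13}
$$

### B. Achievable DoF for Signal Alignment I

The pair sums in (13) are still mixed, and we let the downlink separate them. Repeat the construction with $(\mathbf h',\mathbf c')$ in place of $(\mathbf h,\mathbf c)$. This produces $\hat{\mathbf H}'$, $\mathbf U'$ and $\boldsymbol\Phi'$, which also satisfy (11) and (12). For all antennas of both groups, choose

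$$
\hat{\mathbf G}_{s,a}=\hat{\mathbf H}_{a,s}'^T,\qquad \mathbf V_{s,t}=\mathbf U_{s,t}'^T .
$$

Fix $(s',t')\in\mathcal A\times\mathcal B$. Since $\mathbf x_a=\boldsymbol\Pi^T\mathbf x_a$, the primed version of (11) shows that antennas $s'$ and $t'$ both obtain

$$
\sum_a\boldsymbol\Phi_{a,s',t'}'^T\mathbf x_a . \tag{14}
$$

Pairing the three terms of (12) with their primed counterparts, and then using (8) once in each group, we get

$$
\begin{aligned}
\sum_a\boldsymbol\Phi_{a,s',t'}'^T\boldsymbol\Phi_{a,s,t}
&=\Big(\delta_{s,s'}\,\mathbf h_{t'}'^T\mathbf h_t+\big(\mathbf h_{s'}'^T\mathbf h_s+\mathbf c_{s'}'^T\mathbf c_s\big)\,\mathbf c_{t'}'^T\mathbf c_t\Big)\mathbf I_R\\
&=\delta_{s,s'}\big(\mathbf h_{t'}'^T\mathbf h_t+\mathbf c_{t'}'^T\mathbf c_t\big)\mathbf I_R\\
&=\delta_{s,s'}\delta_{t,t'}\mathbf I_R .
\end{aligned}
$$

Thus (14) equals $\mathbf w_{s',t'}+\mathbf w_{t',s'}$, and all interference is neutralized. Grouping the antenna pairs by their owners gives a virtual scheme with $\sum_{i<j}n_{i,j}=Rpq$ and $T=pq+R^2$. Lemma 1 now proves Theorem 2. ∎

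### C. Signal Alignment II

Signal Alignment I serves only pairs of users in different groups. With a single relay we can serve all pairs. Put $\mu=R-M$, and let $\mathbb F$ be generated by independent indeterminates $h_{a,s}$. Any $R$ of the vectors $\mathbf h_s\in\mathcal V$ are then linearly independent.

We first need a graph $\Gamma$ on the user antennas that has minimum degree at least $R$, exactly $\lceil LMR/2\rceil$ edges, and no edge within a user. Label the antennas by $\mathbb Z_{LM}$ so that the owner is the residue modulo $L$. The $(L-1)M$ differences not divisible by $L$ split into opposite pairs, each of which defines a 2-regular graph. If $(L-1)M$ is odd, one difference is left over, and it defines a perfect matching.

Take $\lfloor R/2\rfloor$ of the pairs. If $R$ is odd, add the perfect matching when it exists. When it does not, we have $R<(L-1)M$ and can leave the pair $\pm1$ unused. In that case add $\lceil LM/2\rceil$ edges of this Hamiltonian cycle that cover all vertices. This gives $\Gamma$.

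Let $\mathcal I$ consist of the empty set, all single antennas $\{s\}$, and all pairs $\{s,t\}\notin\Gamma$ with $o(s)\ne o(t)$. The space of virtual slots is

$$
\bigoplus_{I\in\mathcal I}\mathcal Q_I,\qquad \mathcal Q_I=\bigotimes_{k\notin o(I)}\mathbb F^\mu ,
$$

with one tensor factor for each user that owns no antenna in $I$. Its dimension is

$$
T=\mu^L+LM\mu^{L-1}+\left(\tbinom L2M^2-\left\lceil\tfrac{LMR}2\right\rceil\right)\mu^{L-2}=\mu^{L-2}(\mu^2+J). \tag{15}
$$

If $a\le\mu$, $s\notin I$ and $I\cup\{s\}\in\mathcal I$, let $\mathbf E_{a,s}$ map $\mathcal Q_I$ to $\mathcal Q_{I\cup\{s\}}$ by taking coordinate $a$ in the factor of user $o(s)$. In all other cases let $\mathbf E_{a,s}$ vanish on $\mathcal Q_I$.

A product $\mathbf E_{a,s}\mathbf E_{a',t}$ can be nonzero only on $\mathcal Q_\emptyset$, and only if $\{s,t\}$ is a pair in $\mathcal I$. It then takes coordinates in two different factors, so the order is immaterial. Hence (3) again defines a virtual channel.

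The relay discards $\mathcal V\otimes\mathcal Q_\emptyset$. Let $\boldsymbol\Pi$ now denote the coordinate map onto the remaining space

$$
\mathcal R=\bigoplus_{I\ne\emptyset}\mathcal V\otimes\mathcal Q_I,\qquad\dim\mathcal R=RJ\mu^{L-2}.
$$

Let $\mathcal R_i\subseteq\mathcal R$ be the column space of $\boldsymbol\Pi\hat{\mathbf H}_i$. The next lemma says that aligned directions fill $\mathcal R$.

**Lemma 2.** $\sum_{i<j}(\mathcal R_i\cap\mathcal R_j)=\mathcal R$.

*Proof.* When antenna $s$ sends $\mathbf x$, the relay receives $\mathbf h_s\otimes\mathbf x+\sum_a\mathbf e_a\otimes\mathbf E_{a,s}\mathbf x$. We first establish the following property.

(∗) *Let $s\in I\in\mathcal I$ and $\mathbf y\in\mathcal V\otimes\mathcal Q_I$. Then user $o(s)$ can make the relay receive $\mathbf y+\mathbf h_s\otimes\mathbf x$ for some $\mathbf x\in\mathcal Q_{I\setminus\{s\}}$.*

Let $\mathcal V_0=\operatorname{span}(\mathbf e_1,\dots,\mathbf e_\mu)$, and let $\mathcal H$ be the span of the $M$ channel vectors of user $o(s)$. Then $\mathcal V=\mathcal V_0\oplus\mathcal H$. Write $\mathbf y=\mathbf y_0+\mathbf y_1$ accordingly.

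The map $\mathbf x\mapsto\sum_a\mathbf e_a\otimes\mathbf E_{a,s}\mathbf x$ only reorders tensor factors, so it is a bijection from $\mathcal Q_{I\setminus\{s\}}$ onto $\mathcal V_0\otimes\mathcal Q_I$. Antenna $s$ can therefore produce $\mathbf y_0+\mathbf h_s\otimes\mathbf x$. All nilpotent maps of user $o(s)$ vanish on $\mathcal Q_I$, so this user can add exactly $\mathbf y_1$ by transmitting in $\mathcal Q_I$. This proves (∗).

Taking $I=\{s\}$ in (∗) gives

$$
\mathcal V\otimes\mathcal Q_{\{s\}}\subseteq\mathcal R_{o(s)}, \tag{16}
$$

because the extra term lies in the discarded layer.

Suppose $\{s,t\}\in\Gamma$. Every $\mathbf E_{a,t}$ vanishes on $\mathcal Q_{\{s\}}$, so $\mathbf h_t\otimes\mathcal Q_{\{s\}}$ lies in $\mathcal R_{o(t)}$. By (16) it also lies in $\mathcal R_{o(s)}$. Since $s$ has at least $R$ neighbors, these aligned spaces span $\mathcal V\otimes\mathcal Q_{\{s\}}$.

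Now let $\{s,t\}$ be a pair in $\mathcal I$, and let $\mathbf y\in\mathcal V\otimes\mathcal Q_{\{s,t\}}$. By (∗), there are $\mathbf y_t\in\mathcal V\otimes\mathcal Q_{\{t\}}$ and $\mathbf y_s\in\mathcal V\otimes\mathcal Q_{\{s\}}$ such that $\mathbf y+\mathbf y_t\in\mathcal R_{o(s)}$ and $\mathbf y+\mathbf y_s\in\mathcal R_{o(t)}$. By (16),

$$
\mathbf y+\mathbf y_s+\mathbf y_t\in\mathcal R_{o(s)}\cap\mathcal R_{o(t)} .
$$

We have already shown that $\mathbf y_s$ and $\mathbf y_t$ belong to the sum of the intersections. Hence so does $\mathbf y$. ∎

### D. Achievable DoF for Signal Alignment II

By Lemma 2, $\mathcal R$ has a basis in which every vector lies in some $\mathcal R_i\cap\mathcal R_j$. Arrange it as an invertible matrix $\boldsymbol\Phi$, with a block $\boldsymbol\Phi_{\{i,j\}}$ of $n_{i,j}$ columns for each user pair. Choose precoders satisfying

$$
\boldsymbol\Pi\hat{\mathbf H}_i\mathbf U_{i,j}=\boldsymbol\Pi\hat{\mathbf H}_j\mathbf U_{j,i}=\boldsymbol\Phi_{\{i,j\}},
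$$

and set

$$
\hat{\mathbf G}_i=\hat{\mathbf H}_i^T,\qquad\mathbf V_{i,j}=\mathbf U_{i,j}^T,\qquad
\mathbf F=\boldsymbol\Pi^T(\boldsymbol\Phi^T)^{-1}\boldsymbol\Phi^{-1}\boldsymbol\Pi .
$$

Applying $\boldsymbol\Phi^{-1}\boldsymbol\Pi$ to the uplink signal gives the vector $\mathbf w_\oplus$ of all pair sums. The left side of (4) is therefore

$$
\boldsymbol\Phi_{\{i,j\}}^T(\boldsymbol\Phi^T)^{-1}\mathbf w_\oplus=\mathbf w_{i,j}+\mathbf w_{j,i}.
$$

Since $\sum_{i<j}n_{i,j}=RJ\mu^{L-2}$, Lemma 1 and (15) prove Theorem 3. ∎

### E. Proof of Theorem 1 Using Antenna Disablement

Put $x=R/(LM)\le1$. Since $b\ge2$ and $x<(b+1)/L$,

$$
\theta\ge\frac{b(b-1)}{(b+1)^2}\,x^2\ge\frac29x^2 .
$$

By (2), $\Delta/R\ge2x^2/(9+2x^2)\ge\frac2{11}x^2$.

For the other direction, take $p=\lfloor L/2\rfloor M$ and $q=\lceil L/2\rceil M$. Then $pq\ge\frac29(LM)^2$. If $R\le p$, Theorem 2 gives $\Delta/R\le R^2/(pq)\le\frac92x^2$.

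If $R>p$, switch off all but $p$ relay antennas. Theorem 2 gives $d^{\rm opt}_{\rm sum}\ge pq/(p+q)\ge\frac29LM$. Hence

$$
\frac\Delta R\le1-\frac2{9x}\le3x^2,
$$

where the last step is equivalent to $(3x-1)^2(3x+2)\ge0$. This proves Theorem 1. ∎

## V. Conclusion and Future Work

For $2M\le R\le LM$, the total DoF of the MIMO Y channel is $R-\Theta\big(R^3/(LM)^2\big)$, with absolute constants, whether the relay antennas are joined or separated. With many users, separated single-antenna relays thus recover the full network coding gain, and they approach it at the best possible order. Three questions are not settled here.

### A. The Exact Constant

We have not found the exact DoF in general. For one relay and an integer ratio $b$, a factor of at most $2(1-1/b)$ remains in the gap. We do not know which side is loose.

### B. The Cost of Separation

Our bounds limit the cost of separation to a constant factor in the gap. They do not decide whether this cost is strictly positive.

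### C. Finite SNR

Lemma 1 needs exact channel knowledge and very high SNR. It is open how much of the gain can be kept at moderate SNR.

## Appendix I: Proof of Lemma 1

We use the following consequence of Kleinbock's theorem [15, Theorem 1.1]. Let $f_1,\dots,f_\ell$ be polynomials on $\mathbb C^m$ such that $1,f_1,\dots,f_\ell$ are linearly independent over $\mathbb R$. Then for almost every $\mathbf z\in\mathbb C^m$ there is $c>0$ such that

$$
\Big|\sum_kq_kf_k(\mathbf z)\Big|\ge c\,\|\mathbf q\|_\infty^{-\ell/2}\qquad\text{for all }\mathbf q\in\mathbb Z^\ell\setminus\{\mathbf 0\}. \tag{17}
$$

Indeed, that theorem says that for almost every $\mathbf z$ and every $v>(\ell-1)/2$, the inequality $|q_0+\sum_kq_kf_k(\mathbf z)|\le\|\mathbf q\|_\infty^{-v}$ has finitely many integer solutions. Also, for almost every $\mathbf z$, none of the sums in (17) is zero.

*Step 1: Finite alphabets.* Let $\mathcal P_\nu\subset\mathbb F$ be the $\mathbb Q$-space of polynomials of total degree at most $\nu$. Restrict every data entry to be an element of $\mathcal P_\nu$ with integer coefficients in $[-B,B]$.

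Every vector sent or received by an antenna in the virtual scheme is a fixed matrix over $\mathbb F$ applied to the data. Write all these matrices over a common denominator $D$, with numerators that have integer coefficients and degree at most $\nu_0$. Then all these vectors lie in the $\mathbb Q$-space

$$
\mathcal W=(D^{-1}\mathcal P_{\nu+\nu_0})^{\oplus T},\qquad\ell=\dim_{\mathbb Q}\mathcal W=T\dim\mathcal P_{\nu+\nu_0}.
$$

In the monomial basis of $\mathcal W$, their coordinates are integers of modulus at most $c_1B$. Let $\mathcal W_B$ be the set of all elements of $\mathcal W$ with such coordinates. Here and below, the constants $c_i$ are positive and independent of $B$ and $P$.

*Step 2: From matrices to scalars.* Introduce new indeterminates $\tau_{a,s}$, and let $\tau_{a,s}$ act on $\mathbb F^T$ as $\hat{\mathbf H}_{a,s}$. Because these matrices commute, this defines an action of the polynomial ring $\mathbb Q[\boldsymbol\tau]$. A nonzero polynomial $f$ acts as $f(\{h_{a,s}\})\mathbf I_T$ plus a nilpotent matrix. By algebraic independence, this matrix is invertible. Thus $\mathbb F^T$ is a vector space over the field $\mathbb L=\mathbb Q(\boldsymbol\tau)$.

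Choose coordinates $\lambda_1,\dots,\lambda_r$ on the $\mathbb L$-span of $\mathcal W$, scaled so that they take polynomial values on $\mathcal W$. Let $e$ exceed the degrees of all these values, let $\tau$ be any one of the indeterminates, and put

$$
\lambda=\sum_{k=1}^r\tau^{ke}\lambda_k .
$$

On $\mathcal W$, the terms of this sum occupy disjoint ranges of powers of $\tau$. Hence $\lambda$ is injective on $\mathcal W$, and its values there are polynomials divisible by $\tau$. By $\mathbb L$-linearity,

$$
\lambda\Big(\sum_s\hat{\mathbf H}_{a,s}\mathbf x_s\Big)=\sum_s\tau_{a,s}\,\lambda(\mathbf x_s). \tag{18}
$$

*Step 3: Transmission.* Let $\lambda_H(\mathbf x)\in\mathbb C$ be the value of $\lambda(\mathbf x)$ at the physical gains $\tau_{a,s}=H_{a,s}$. To send the virtual vector $\mathbf x_s$, antenna $s$ transmits the single symbol $\gamma\lambda_H(\mathbf x_s)$. The power constraint holds with $\gamma=c_2\sqrt P/B$. By (18), relay antenna $a$ receives $\gamma\lambda_H(\mathbf y_a)+z_a$, where $\mathbf y_a\in\mathcal W_B$ is its virtual received vector.

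Let $f_1,\dots,f_\ell$ be the images under $\lambda$ of the monomial basis of $\mathcal W$. Together with $1$, they are linearly independent over $\mathbb Q$. Since their coefficients are rational, they are also independent over $\mathbb R$. By (17), for almost every channel the constellation $\gamma\lambda_H(\mathcal W_B)$ has minimum distance at least

$$
c_3\sqrt P\,B^{-1-\ell/2}.
$$

With $B=\lfloor P^{1/(\ell+3)}\rfloor$, this distance tends to infinity. Each relay antenna therefore recovers $\mathbf y_a$ on its own, with error probability $o(1)$ uniformly in the data.

Relay $k$ applies $\mathbf F_k$ to its recovered vectors. If an output lies outside $\mathcal W_B$, which can happen only after an error, it is replaced by zero. The downlink repeats Steps 2 and 3 with $\hat{\mathbf G}_{s,a}$ and $G_{s,a}$, using its own functional. By (4), all data vectors are recovered with probability $1-o(1)$.

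*Step 4: Rates.* Use independent uniform data symbols in successive rounds. Each ordered user pair then sees a discrete memoryless channel with symbol error probability $o(1)$. By Fano's inequality and independent random outer codes, the rates

$$
r_{i,j}=(1-o(1))\,n_{i,j}\dim\mathcal P_\nu\,\log(2B+1)
$$

are simultaneously achievable. Hence

$$
d_{i,j}=\frac{n_{i,j}\dim\mathcal P_\nu}{T\dim\mathcal P_{\nu+\nu_0}+3}.
$$

Since $\nu_0$ is fixed, this tends to $n_{i,j}/T$ as $\nu\to\infty$. The exceptional channels form a countable union of null sets, which completes the proof. ∎

## Appendix II: Proof of the Upper Bound (2)

The choice of genie messages is that of [7]. Consider a code with $n$ rounds and vanishing error probability. Order the users, let $\mathcal C$ be the last $b$ of them, and let $\mathbf H_{\mathcal C}$ be their $R\times bM$ uplink matrix. This matrix has full column rank. For small $\sigma>0$, we can decompose the uplink noise into independent Gaussian parts as

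$$
\mathbf z=\mathbf H_{\mathcal C}(\mathbf z_1+\mathbf z_2)+\mathbf z_\perp .
$$

Here $\mathbf z_1$ has covariance $\sigma^2\mathbf I$, $\mathbf z_2$ has covariance $(\mathbf H_{\mathcal C}^H\mathbf H_{\mathcal C})^{-1}-\sigma^2\mathbf I$, and $\mathbf z_\perp$ is orthogonal to the columns of $\mathbf H_{\mathcal C}$.

Let $Y$ denote all relay observations. Let $\Xi$ denote all samples of $\mathbf z_2$ and of the downlink noise. The pair $(Y,\Xi)$ determines the observations of every user. Write $W_i$ for the messages sent by user $i$, and $W$ for all messages. Put

$$
W_0=\{W_{i,j}:i<j,\ i\notin\mathcal C\}.
$$

Given $(Y,\Xi,W_0)$, we can run the decoders of the users outside $\mathcal C$ in order. Each outgoing message that a decoder needs is either in $W_0$ or was decoded earlier. Therefore $H(W_{\mathcal C^c}\mid Y,\Xi,W_0)=o(n)$.

Next, fix $(Y,\Xi,W_{\mathcal C^c})$. The input of each user $i\in\mathcal C$ is then a function of $W_i$ alone. Since $\mathbf z_1$ is white, the likelihood of $Y$ is a product of factors that each involve at most one such $W_i$. These messages are therefore conditionally independent, and

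$$
H(W_{\mathcal C}\mid Y,\Xi,W_{\mathcal C^c})=\sum_{i\in\mathcal C}H\big(W_i\mid Y,\Xi,\{W_j\}_{j\ne i}\big)=o(n).
$$

The last step holds because the decoders of all users $j\ne i$ can be run.

The residual noise $\mathbf H_{\mathcal C}\mathbf z_1+\mathbf z_\perp$ has a nonsingular covariance that does not depend on $P$. Consequently,

$$
H(W\mid W_0)\le I(W;Y\mid W_0,\Xi)+o(n)\le n\big(R\log P+O(1)\big)+o(n).
$$

Exactly $\binom L2+\binom b2$ of the $2\binom L2$ messages lie outside $W_0$. Averaging over all orderings of the users gives $(1+\theta)\,d_{\rm sum}\le R$. ∎
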